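\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\mathbf 1}
\newcommand{\mop}{\mathrm{mop}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tens}{\mathrm{Tens}}
\newcommand{\BrTens}{\mathrm{BrTens}}
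\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Invertible objects in the tricategory of tensor categories,\\
the 2-periodic case and the third stable stem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We address two questions on the tricategory of tensor categories and bimodule categories.
Firstly, does it have non-trivial invertible objects when the scalars are algebraically closed?
Secondly, can such objects detect the stable homotopy group $\pi_3^s=\ZZ/24$, in the way that the odd line
detects $\pi_1^s$ and the Clifford algebra detects $\pi_2^s$? For fusion categories and supercategories both answers are
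negative, and the group $\ZZ/24$ has been adjoined to their tricategory formally. We prove that both answers are positive
for $\ZZ/2$-graded dg categories over $\CC$. We construct an invertible monoidal dg category which is rigid, smooth and proper,
and whose character of $\pi_3^s$ is faithful. Consequently, each of the 24 characters of the framed bordism group in
dimension three is the partition function of a fully extended field theory which assigns a tensor category to the point.
The examples are assembled from the Borel subalgebra of quantum $\mathfrak{sl}_2$, and they are detected by the
circle action on the categorical trace. Their Hochschild homology vanishes.
\end{abstract}

\section{Introduction}

The first two stable homotopy groups of spheres are visible in linear algebra. The odd line is an invertible super vector space
whose symmetry is $-1$, and this detects $\pi_1^s$. The Clifford algebra on one generator is invertible in the bicategory of
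superalgebras and bimodules, its Hochschild homology is the odd line, and this detects $\pi_2^s$. In one dimension higher,
algebras and bimodules are replaced by tensor categories and bimodule categories. They form the tricategory which Femi\'c \cite{Fem}
studies by enrichment and internalization, in response to an example of Douglas and Henriques \cite{DH}. An invertible object $\A$ of
a symmetric monoidal tricategory of this kind determines a character
\[
\chi_\A:\pi_3^s=\ZZ/24\longrightarrow\CC^\times ,
\]
which is the partition function of the framed field theory generated by $\A$ \cite{Lur}. The internal bicategories of \cite{DH} were
developed for conformal nets, where the free fermion is the proposed successor of the Clifford algebra \cite{DH2}.
One would like to know whether there is a successor among tensor categories themselves.

In the semisimple setting there is none. Invertible fusion categories over a field $k$ are classified by $H^3(k;\mathbb G_m)$ \cite{SS},
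so over $\CC$ they are Morita trivial, and the same holds for fusion supercategories. The fully dualizable finite tensor categories are
the separable ones \cite{DSS}; see \cite{DS} for finite categories which are not rigid. Freed, Scheimbauer and Teleman \cite{FST} have recently
enlarged the tricategory of fusion supercategories so that it acquires 24 invertible objects, as predicted by a proposal of Hopkins.
Their new objects are adjoined formally, and they admit no non-zero morphism to any fusion supercategory. One categorical level lower, the theorems
of To\"en \cite{Toe} and Stefanich \cite{Ste} show that passing to dg or presentable categories over $\CC$ produces no new invertible objects.

We show that the missing objects exist as tensor categories, provided that one allows $\ZZ/2$-graded dg categories, that is, categories linear over
the graded field $\Lambda=\CC[u^{\pm1}]$ with $u$ of degree two. The odd line and the Clifford algebra both live over $\Lambda$. In
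Theorem~\ref{main} we construct a rigid, smooth and proper monoidal dg category $\A$ over $\Lambda$ which is invertible
and for which $\chi_\A$ is injective. Thus the Picard group of the tricategory $\Tens_\Lambda$ surjects onto $\Hom(\pi_3^s,\CC^\times)\cong\ZZ/24$.
To our knowledge, no tensor category with $\chi_\A\neq1$ over a field or a graded field was known before. We do not determine the kernel of this
surjection, and we make no such claim for abelian or $\ZZ$-graded categories.

The idea is to trivialize one modular category in two ways. The first way is by a fusion category. The second is by a product of
non-semisimple categories $\A_\ell$, which we obtain by transporting the quantum projective line into the Verlinde category of $\mathfrak{sl}_2$.
The quotient of the two trivializations is invertible. Its character is read off from a single relation in the Grothendieck group of $\A_\ell$, which
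says that the two-dimensional representation is an extension of two lines.

Several ingredients come from elsewhere. We use the Morita theory of braided categories of \cite{BJS,BJSS}, and relations in the Witt group
from \cite{DMNO}. Our analysis of $\A_\ell$ imitates the Harish-Chandra homomorphism and the translation principle \cite{Jan}. The construction
was suggested by the $N=2$ minimal models and Gepner's orbifolds of their products \cite{Gep}. Related monoidal triangulated
categories occur in Khovanov's hopfological algebra \cite{Kho}, in the work of Bonnaf\'e and Rouquier on the double of the Taft
algebra \cite{BR}, and in the study of matrix factorizations of $x^\ell$ in \cite{DRR}. No result on these models is used in the proofs.

The paper has four further sections. In Section~\ref{s:tri} we fix the tricategory and collect the Morita theory that we need. In Section~\ref{s:rot}
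we define the rotation invariant of an invertible tensor category and show how to compute it. Section~\ref{s:line} is devoted to the categories $\A_\ell$.
In the last section we construct the invertible objects and draw the consequences.

\section{The tricategory of 2-periodic tensor categories}\label{s:tri}

\subsection{Conventions}

Fusion categories, modular categories and categories of representations are ordinary $\CC$-linear categories. Otherwise, a {\em category} is a
presentable stable $\CC$-linear $\infty$-category, and functors preserve colimits. We write $\ot$ for Lurie's tensor product of categories, $\Vect=D(\CC)$ for its unit,
$\Hom$ for the complex of morphisms, and $\A^c$ for the compact objects of $\A$. A set of objects {\em generates} $\A$ if its closure under shifts and colimits is $\A$.

Let $\Lambda=\CC[u^{\pm1}]$, with $\deg u=2$ and zero differential. A subscript $\Lambda$ denotes base change to $\Lambda$. For a semisimple category $Y$ we put $Y_\Lambda=D(Y)_\Lambda$.
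A {\em tensor category} is an algebra in categories, or in $\Lambda$-linear categories. It is {\em rigid} if it is compactly generated, its unit is compact, and
its compact objects have left and right duals. A compactly generated category is {\em proper} if $\Hom(x,y)$ is perfect for compact $x$ and $y$. It is {\em smooth} if
the identity functor is compact in the category $\End(\A)$ of endofunctors. For $\Lambda$-linear categories all of this is understood relative to $\Lambda$.

We denote by $\Tens_\Lambda$ and $\BrTens_\Lambda$ the Morita $(\infty,3)$- and $(\infty,4)$-categories of $E_1$- and $E_2$-algebras in $\Lambda$-linear categories
\cite{Hau,JFS}. The former is the category of endomorphisms of the unit in the latter. The objects of $\Tens_\Lambda$ are tensor categories, its 1-cells are bimodule categories,
and its higher cells are bimodule functors and their transformations. A 1-cell of $\BrTens_\Lambda$ between the unit and $\B$ is a {\em $\B$-central algebra}, that is, a tensor
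category $\A$ with a braided functor from $\B$ to its Drinfeld center $Z(\A)$. Such 1-cells compose by the relative tensor product, and the adjoint of $\A$ is the tensor category $\A^\mop$ with the opposite
product \cite{BJS,BJSS}.

We use three facts from \cite{BJSS}. Let $C$ be a modular category.
\begin{itemize}
\item[(M1)] $C$ is invertible in the Morita 4-category.
\item[(M2)] The enveloping algebra $HC(C)$ of the $E_2$-algebra $C$ acts on $C$ through an equivalence $HC(C)\simeq\End(C)$.
\item[(M3)] A fusion category $Y$ is an invertible 1-cell between the unit and $Z(Y)$.
\end{itemize}
In characteristic zero, relative tensor products over multifusion categories are categories of modules over separable algebras. They are therefore preserved by $D(-)$ and by base change,
and the three facts remain true for $D(C)$, $C_\Lambda$ and $Y_\Lambda$.

\subsection{Trivializations}

\begin{defn}
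A {\em trivialization} of a modular category $C$ is a $C_\Lambda$-central algebra $\A$ which is invertible as a 1-cell of $\BrTens_\Lambda$.
We call it {\em special} if $\A$ is rigid, proper, and generated by the images of the objects of $C$.
\end{defn}

The tensor product of special trivializations of $C$ and $C'$ is a special trivialization of $C\boxtimes C'$.

\begin{lma}\label{oneside}
A $C_\Lambda$-central algebra $\A$ is a trivialization if $\A\ot_{C_\Lambda}\A^\mop$ is Morita equivalent to the unit.
\end{lma}

\begin{proof}
In the homotopy category of $\BrTens_\Lambda$, the algebras $\A$ and $\A^\mop$ are morphisms $f:\un\to C_\Lambda$ and $g:C_\Lambda\to\un$ with $gf=\id$.
By (M1), $fg=c\cdot\id$ for some $c\in\End(\un)$. Then $\id=g(fg)f=c\cdot gf=c$.
\end{proof}

The next trivialization expresses the fact that Ising categories become Witt trivial over super vector spaces.

\begin{lma}\label{ising}
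Let $J$ be an Ising modular category with simple objects $\un,\psi,\sigma$. Then $J$ has a special trivialization $\X$ in which $\psi$ becomes isomorphic to $\un[1]$.
\end{lma}

\begin{proof}
Let $E\simeq\mathrm{sVec}$ be the subcategory generated by $\psi$. Since $Z(J)=J\boxtimes J^\rev$ contains $J\boxtimes E$, the category $J$ is a $(J\boxtimes E)$-central algebra.
There is a symmetric monoidal functor $D(E)\to D(\Lambda)$ which sends $\psi$ to $\Lambda[1]$. Put $\X=D(J)\ot_{D(E)}D(\Lambda)$. This is a $J_\Lambda$-central algebra.
It is rigid and generated by $J$. It is proper, because
\[
\Hom_\X(x,y)=\Hom_J(x,y)\ot\Lambda\ \oplus\ \Hom_J(x,\psi\ot y)\ot\Lambda[1]\qquad(x,y\in J).
\]
The category $\X\ot_{J_\Lambda}\X^\mop$ is the base change of the multifusion category $M=J\boxtimes_{J\boxtimes E}J^\mop$. Taking the product over $J$ gives back $J$. Taking it further over
$E$ identifies the two central lifts of $\psi$. So $M$ is the de-equivariantization of $J$ by $\psi\boxtimes\psi\in Z(J)$. This central object lies over $\un$, and its half-braiding is
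$+1$ on $J_0=E$ and $-1$ on $J_1=\langle\sigma\rangle$. Hence $M$ is the matrix category $(J_{i-j})_{i,j\in\ZZ/2}$. Its off-diagonal entries are non-zero, so as an algebra over $E$ it is Morita
equivalent to its corner $E$. Now change the base and apply Lemma~\ref{oneside}.
\end{proof}

\subsection{The center of a rigid category}

For a rigid $\A$ we denote by $F:Z(\A)\to\A$ the forgetful functor. It is conservative and preserves colimits.

\begin{lma}\label{induction}
The functor $F$ has a left adjoint $L$, with the following properties.
\begin{itemize}
\item[(a)] The endofunctor $FL$ of $\A$ is the action of an object of $\A\ot\A^\mop$.
\item[(b)] For $a,y\in\A$ there is an isomorphism $\Hom(FLa,y)\cong\Nat(a\ot-,\,-\ot y)$. It sends $g$ to the composite
$a\ot x\to FLa\ot x\cong x\ot FLa\to x\ot y$ of the unit, the half-braiding and $g$.
\end{itemize}
\end{lma}

\begin{proof}
The multiplication $\mu:\A\ot\A\to\A$ has a right adjoint $\mu^R$ which preserves colimits and is a bimodule functor \cite[Ch.~1, \S9]{GR}. For an $\A$-bimodule category $\mathcal M$
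put $Z(\mathcal M)=\Fun_{\A|\A}(\A,\mathcal M)$. Applying $\Fun_{\A|\A}(-,\mathcal M)$ to the adjunction $\mu\dashv\mu^R$, we see that the forgetful functor $Z(\mathcal M)\to\mathcal M$ has a left adjoint. This adjunction is natural in $\mathcal M$,
and its monad is the action of $\mu^R(\un)$. For $\mathcal M=\A$ we get (a).

Make $\End(\A)$ a bimodule by $(a\cdot\Phi\cdot b)(x)=a\ot\Phi(b\ot x)$. Then $Z(\End(\A))$ is the category of left module endofunctors, which are the functors $-\ot y$.
The functor $a\mapsto a\ot-$ is a bimodule functor $\A\to\End(\A)$, and the naturality of the adjunction with respect to it is (b).
\end{proof}

If $z\in Z(\A)$ is dualizable, then $L(Fz\ot a)\cong z\ot La$. Since $F$ is conservative, $L$ takes generators of $\A$ to generators of $Z(\A)$, and it preserves compact objects.

\section{The rotation invariant}\label{s:rot}

\subsection{Definition}

The {\em trace} of a tensor category $\A$ over $\Lambda$ is the category $\Tr(\A)=\A\ot_{\A\ot\A^\mop}\A$. It comes with a functor $\tr:\A\to\Tr(\A)$ whose image generates it. As the realization of the cyclic bar construction, it carries an action of the circle.
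The generating loop acts by a natural automorphism $\theta_\A$ of the identity functor of $\Tr(\A)$. The pair $(\Tr(\A),\theta_\A)$ is natural for tensor functors and compatible with tensor products. In particular,
$\theta_\A$ is the identity on $\tr(\un)$.

The same category with the same circle action is the dimension of the dualizable object $\A$ of $\Tens_\Lambda$ \cite{HSS}. So the pair is a Morita invariant. If $\A$ is invertible,
then so is $\Tr(\A)$, and $\theta_\A$ is multiplication by a scalar
\[
\theta(\A)\in\CC^\times .
\]
We call this scalar the {\em rotation invariant} of $\A$. It defines a homomorphism $\theta:\Pic(\Tens_\Lambda)\to\CC^\times$.

The invertible objects of $\Tens_\Lambda$ form a connective spectrum $\mathrm{pic}$ with $\pi_0=\Pic(\Tens_\Lambda)$, $\pi_2=\{\Lambda,\Lambda[1]\}$ and $\pi_3=\CC^\times$.
An invertible object $\A$ is a map from the sphere spectrum to $\mathrm{pic}$. The character $\chi_\A$ is the map that it induces on $\pi_3$.

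\begin{lma}\label{universal}
There is an element $\alpha\in\pi_3^s$ such that $\theta(\A)=\chi_\A(\alpha)$ for every invertible $\A$.
\end{lma}

\begin{proof}
The circle action on the dimension of an object is natural for symmetric monoidal functors. So it is the image of the circle action on the dimension of the universal invertible object, which is the generator of $\Omega^\infty\mathbb S$.
That action is a map $BS^1\to\Omega(\Omega^\infty\mathbb S)$. Let $\alpha$ be its restriction to $S^2\subset BS^1$.
\end{proof}

\subsection{Computing the invariant}

For rigid $\A$ and compact $x,y$ one has
\begin{equation}\label{tube}
\Hom(\tr x,\tr y)=\int^{w\in\A^c}\Hom(w\ot x,\,y\ot w),
\end{equation}
and $\theta_\A$ is represented on $\tr x$ by the identity of $x\ot x$; see \cite{GHW,BCHN}. In particular, $\End(\tr\un)$ is the Hochschild homology $HH_*(\A)$. The elements $\id_w$ define a ring homomorphism
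$K_0(\A^c)\to\pi_0\End(\tr\un)$, which we write as $w\mapsto[w]$.

For a spherical fusion category $Y$, formula \eqref{tube} describes the tube category. Hence $\Tr(Y_\Lambda)\simeq Z(Y)_\Lambda$. For a suitable orientation of the circle, which we fix, $\theta_{Y_\Lambda}$ is the ribbon twist of $Z(Y)$.
The half-braiding of $z\in Z(Y)$, read as an element of \eqref{tube} with $w=Fz$, is the operator of encircling by $z$. See \cite{Izu,Mue} for these facts.

All modular categories $C$ below are pseudo-unitary and carry the spherical structure with positive dimensions. For a simple object $y$ we denote its twist by $t(y)$. We denote by $s_y(z)=S_{zy}/S_{\un y}$ the
corresponding character of $K_0(C)\ot\CC$.

\begin{defn}
The {\em support} of a special trivialization $\A$ of $C$ is the set of simple objects $y$ for which $s_y$ vanishes on the kernel of $K_0(C)\ot\CC\to K_0(\A^c)\ot\CC$.
\end{defn}

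The support of a tensor product is contained in the product of the supports.

\begin{prop}\label{sandwich}
Let $\A$ be a special trivialization of $C$, and let $Y$ be a fusion category with $Z(Y)\simeq C^\rev$. Then
\[
\A'=\A\ot_{C_\Lambda}Y_\Lambda
\]
is a rigid, smooth and proper invertible object of $\Tens_\Lambda$. Moreover, $\theta(\A')=t(y)^{-1}$ for some $y$ in the support of $\A$.
\end{prop}

\begin{proof}
By (M3), $\A'$ is a composite of two invertible 1-cells of $\BrTens_\Lambda$, so it is invertible. It is the category of modules over a separable algebra in $\A\ot Y_\Lambda$, whose underlying object is a finite sum of products of
simple objects of $C$. Therefore it is rigid and proper. Invertibility gives $\A'\ot\A'^\mop\simeq\End(\A')$ \cite{BJSS}, and the unit of the left side is compact. So $\A'$ is smooth.

The category $Y$ is pseudo-unitary because its center is, and we give it the positive spherical structure. Since $\A$ is generated by $C$, the category $\A'$ is generated by $Y$. Hence the image of
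\[
Z(Y)_\Lambda=\Tr(Y_\Lambda)\longrightarrow\Tr(\A')
\]
generates $\Tr(\A')$, which is non-zero. So some simple object $y$ of $Z(Y)=C^\rev$ has non-zero image. The functor is equivariant for the circle, and therefore $\theta(\A')$ is the twist of $y$ in $C^\rev$, which is $t(y)^{-1}$.

This functor is the restriction to $\tr(\un)\in\Tr(\A)$ of the functor $\Tr(\A)\ot\Tr(Y_\Lambda)\to\Tr(\A')$ induced by $\A\ot Y_\Lambda\to\A'$. Let $z\in C$ and $x\in Y$. In $\A'$, the images of $z$ in $\A$ and in $Y$ are identified. Under this identification,
the isomorphism which commutes the former with $x$ is the half-braiding of the latter. By \eqref{tube}, the endomorphism $[z]$ of $\tr(\un)\in\Tr(\A)$ and the operator of encircling by $z$ thus have the same image in $\End(\tr x)$, computed in $\Tr(\A')$.
Encircling acts on $y$ through one of the characters $s_y$ and $s_{y^*}$. As the image of $y$ is non-zero, that character vanishes on every relation which holds in $K_0(\A^c)\ot\CC$. Finally, $t(y^*)=t(y)$.
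\end{proof}

\section{Tensor categories from the quantum projective line}\label{s:line}

Fix an integer $\ell\geq3$. Put $q^{1/2}=e^{\pi i/2\ell}$. Let $C(\mathfrak{sl}_2,\ell-2)$ be the modular category of $\mathfrak{sl}_2$ at level $\ell-2$, with simple objects $V_0,\dots,V_{\ell-2}$, and write $V=V_1$. Let $P_\ell$ be the pointed modular category
with simple objects $e_\lambda$, $\lambda\in\ZZ/2\ell$, and twists $q^{-\lambda^2/2}$. We set
\[
C_\ell=C(\mathfrak{sl}_2,\ell-2)\boxtimes P_\ell,\qquad t(V_\nu\ot e_\lambda)=e^{2\pi i(\nu(\nu+2)-\lambda^2)/4\ell}.
\]
The aim of this section is the following result.

\begin{prop}\label{line}
The category $C_\ell$ has a special trivialization $\A_\ell$ such that every object in its support has twist $e^{-2\pi i/4\ell}$.
\end{prop}

We work over $\CC$ until Subsection~\ref{ss:end}.

\subsection{The construction}

Let $U$ be Lusztig's quantum $\mathfrak{sl}_2$ with divided powers at $q$, with $\Delta E=E\ot1+q^H\ot E$. Let $\Tilt$ be its ribbon category of tilting modules. Then $C(\mathfrak{sl}_2,\ell-2)$ is the quotient of $\Tilt$ by the
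negligible morphisms \cite{BK}. The Steinberg module $\mathrm{St}$ is tilting, has weights $\ell-1,\ell-3,\dots,1-\ell$, and becomes zero in the quotient.

Let $\Rep B$ be the category of finite-dimensional $\ZZ$-graded modules over the divided powers of $E$, and let $\CC_\lambda$ be the one-dimensional module of weight $\lambda$. The element $q^H$ gives a pivotal structure on $\Rep B$, for which the left dimension of $\CC_\lambda$ is $q^\lambda$.
There is an exact sequence
\begin{equation}\label{euler}
0\to\CC_1\to V\to\CC_{-1}\to0 .
\end{equation}
Two families of objects of $\Rep B$ are central.
\begin{itemize}
\item A tilting module $T$ has the half-braiding $T\ot b\to b\ot T$ given by the $R$-matrix, in which only $E$ and the grading act on $b$.
\item The module $\CC_\lambda$ has the half-braiding $1\ot v\mapsto q^{-\lambda\mu/2}\,v\ot1$, where $v\in b$ has weight $\mu$. We denote this central object by $e_\lambda$, for $\lambda\in\ZZ$.
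\end{itemize}
On $T\ot\CC_\lambda$ the first half-braiding is $q^{\lambda\mu/2}$ in weight $\mu$, so the two families centralize each other. Put
\[
\G=\Ind K^b(\Tilt),\qquad\B=\Ind D^b(\Rep B),\qquad\C=D(C(\mathfrak{sl}_2,\ell-2)).
\]
Let $\T$ be the braided category of $\ZZ$-graded complexes with the bicharacter $q^{-\lambda\mu/2}$. Then $\B$ is a $(\G\ot\T)$-central algebra, and we define a $(\C\ot\T)$-central algebra by
\[
\A=\B\ot_\G\C .
\]
We write $\Oo(\lambda)=Fe_\lambda$ for the image of $\CC_\lambda$ in $\A$, and $\Z=Z(\A)$.

\begin{lma}\label{connected}
The category $\A$ is rigid, it is generated by the objects $\Oo(\lambda)$, and $\End(\un)=\CC$.
\end{lma}

\begin{proof}
A relative tensor product of rigid categories over a rigid one is rigid. As $\C$ is generated by $\G$, the category $\A$ is generated by $\B$, hence by the $\Oo(\lambda)$.
By Kempf's vanishing theorem \cite{APW,And}, restriction from $U$ to $B$ preserves $\mathrm{Ext}$ groups, and tilting modules have no higher $\mathrm{Ext}$ over $U$. So $\G\to\B$ is fully faithful.
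Its right adjoint preserves colimits and is $\G$-linear, because $\G$ is rigid. The adjunction therefore survives base change, and $\C\to\A$ is fully faithful.
\end{proof}

\subsection{The blocks of the center}

Let $\Pp=\Fun_{HC(\C)}(\C,\Z)$ be the centralizer of the braided functor $\C\to\Z$. It is a braided category with a braided functor $\C\ot\Pp\to\Z$, and it receives $\T$ \cite[\S5.3.1]{HA}. By (M2), this functor is the evaluation
$\C\ot\Fun_{\End(\C)}(\C,\Z)\to\Z$, which is an equivalence. Thus
\[
\Z=\C\ot\Pp=\bigoplus_\nu V_\nu\ot\Pp .
\]
We consider two natural endomorphisms of the identity functor of $\Z$. The first, $W$, is the left partial trace over $V$ of the double braiding with $V$. It acts on $V_\nu\ot\Pp$ by the scalar $q^{\nu+1}+q^{-\nu-1}$.
The second, $m$, is the double braiding with $e_1$. It is multiplicative for tensor products, trivial on $\C$, and equal to $q^{-\lambda}$ on $e_\lambda$.

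\begin{lma}\label{HC}
On the object $L\un$ one has $W=qm+q^{-1}m^{-1}$.
\end{lma}

\begin{proof}
Let $b\in\Rep B$, $M\in\Z$ and $f:\un\to FM$. Define $\rho_b(f)$ as the composite
\[
\un\longrightarrow b^\vee\ot b\xrightarrow{\ f\ }b^\vee\ot FM\ot b\cong b^\vee\ot b\ot FM\longrightarrow FM ,
\]
where the first arrow comes from the pivotal structure and the isomorphism is the half-braiding of $M$. This is natural in $M$, so $\rho_b$ is an element of $\End(L\un)=\Hom(\un,FL\un)$.

The universal transformation $x\to x\ot FL\un$ of Lemma~\ref{induction}(b) gives a map
\[
\int^{x\in\A^c}\Hom(\un,x^\vee\ot x)\longrightarrow\Hom(\un,FL\un).
\]
Its source is the Hochschild homology of $\A^c$ with coefficients twisted by the double dual, and $\rho_b$ is the image of the trace of the pivotal isomorphism of $b$. The pivotal isomorphisms form a morphism of exact sequences on
\eqref{euler}. By the additivity of traces, $\rho_V=\rho_{\CC_1}+\rho_{\CC_{-1}}$.

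Suppose that $b$ is central. By the naturality of the half-braiding of $b$, the morphism $f$ can be moved across the strand $b$. Hence $\rho_b(f)$ is $f$ followed by the left partial trace of the double braiding of $b$ with $M$.
This gives $\rho_V=W$ and $\rho_{\CC_{\pm1}}=q^{\pm1}m^{\pm1}$.
\end{proof}

Call an object of $\Pp$ {\em neutral} if $m$ acts on it by the identity. Write $L\un=\bigoplus V_\nu\ot N_\nu$ with compact $N_\nu\in\Pp$. By Lemma~\ref{HC},
\[
(qm-q^{\nu+1})(qm-q^{-\nu-1})=0\quad\text{on }N_\nu .
\]
The two roots are distinct, because $0<\nu+1<\ell$. So $N_\nu$ is a sum of two eigenobjects of $m$, and each of them is the product of some $e_\lambda$ with a compact neutral object.
The objects $L\Oo(\lambda)=e_\lambda\ot L\un$ generate $\Z$, and eigenobjects of $m$ with different eigenvalues are orthogonal. It follows that
\begin{equation}\label{blocks}
\Z=\bigoplus_{z\in S}z\ot\Pp_0,\qquad S=\{V_\nu\ot e_\lambda\ :\ 0\leq\nu\leq\ell-2,\ 0\leq\lambda<2\ell\},
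\end{equation}
where $\Pp_0$ is generated by the compact neutral objects. For each $z$, the functor $z\ot-$ is an equivalence from $\Pp_0$ to the corresponding summand. Every neutral object lies in $\Pp_0$, since $m-1$ is invertible on the other summands of $\Pp$.

For $\lambda\in\ZZ$, we say that $z=V_\nu\ot e_\lambda$ is {\em linked} if
\[
1-\lambda\equiv\pm(\nu+1)\pmod{2\ell}.
\]
If $z$ is not linked, then $W-qm-q^{-1}m^{-1}$ is invertible on $z\ot\Pp_0$. By Lemma~\ref{HC}, the component of $L\un$ in this summand is zero. Let $\N\subset\A^c$ be the thick subcategory generated by the objects $Fz$ with $z$ not linked. We have shown that
\begin{equation}\label{vanish}
\Hom(\un,n\ot FM)=0\qquad\text{for all }n\in\N\text{ and }M\in\Pp_0 .
\end{equation}

\begin{lma}\label{translation}
\begin{itemize}
\item[(a)] The category $\A^c$ is the thick closure of $\N$ and $\un$. In the quotient by $\N$ one has $\Oo(2)\cong\un[-1]$ and $\Oo(2\ell)\cong\un[-2]$.
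\item[(b)] The category $\A$ is proper.
\item[(c)] For $M\in\Pp_0$, the evaluation $\Hom(\un,FM)\ot\un\to FM$ is an isomorphism.
\item[(d)] For $\omega=\Oo(2)[1]$ there is a natural isomorphism $\Hom(x,\un)^*\cong\Hom(\un,x\ot\omega)$, where $x\in\A^c$.
\end{itemize}
\end{lma}

\begin{proof}
(a) The object $\Oo(\lambda)$ lies in $\N$ unless $\lambda\equiv0$ or $2$ modulo $2\ell$. Let $\lambda$ be a multiple of $2\ell$. The object $V\ot\Oo(\lambda+1)$ lies in $\N$. So by \eqref{euler},
$\Oo(\lambda)\cong\Oo(\lambda+2)[1]$ modulo $\N$. The object $\mathrm{St}\ot\Oo(\lambda+\ell+1)$ is zero. It has a filtration with subquotients $\Oo(\lambda+2\ell),\Oo(\lambda+2\ell-2),\dots,\Oo(\lambda+2)$, and all of them except the first and the last lie in $\N$.
So $\Oo(\lambda+2)\cong\Oo(\lambda+2\ell)[1]$ modulo $\N$. This proves (a).

(b) By \eqref{vanish} with $M=\un$, the functor $\Hom(\un,-)$ vanishes on $\N$, and it takes the value $\CC$ on $\un$. By (a) it is perfect on $\A^c$. Now use rigidity.

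(c) Let $c$ be the cone of the evaluation. Then $\Hom(\un,x\ot c)=0$ for $x=\un$, and also for $x\in\N$ by \eqref{vanish}. By (a) this holds for all compact $x$, so $c=0$.

(d) The object $V_\nu\ot e_\lambda$ is linked if and only if $V_\nu\ot e_{2-\lambda}$ is linked. So the category $\N^\vee$ of duals of objects of $\N$ satisfies $\N^\vee\ot\Oo(2)=\N$. Therefore both functors in (d) vanish on $\N^\vee$.
By (a), both take the value $\CC$ on $\un$. The quotient $\A^c/\N^\vee$ is generated by $\un$, and $\un$ has endomorphisms $\CC$ there because $\Hom(\N^\vee,\un)=0$. So the two functors are isomorphic.
\end{proof}

\subsection{The principal block}

Part (c) of the last lemma says that the objects of $\Pp_0$ are trivial as objects of $\A$. We now show that their half-braidings are trivial as well.

\begin{prop}\label{principal}
The unit generates $\Pp_0$, and $\End_\Z(\un)=\CC$.
\end{prop}

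\begin{proof}
Let $G$ be the component of $L\un$ in $\Pp_0$, and let $f_G:\un\to FG$ be the corresponding component of the unit of the adjunction. Then $G$ is neutral, and $\Hom(G,M)=\Hom(\un,FM)$ for $M\in\Pp_0$. By Lemma~\ref{translation}(c), $G$ generates $\Pp_0$,
and $FG$ is a sum of shifts of $\un$. Let $H$ be the cohomology of $\Hom(FG,\un)$, and let $\varepsilon:H\to\CC$ be the composition with $f_G$. It suffices to show that $\varepsilon$ is injective. Indeed, the counit $G\to\un$ is then an isomorphism, and
$\End_\Z(\un)=\Hom(\un,F\un)=\CC$. For the rest of the proof, we pass to cohomology in all complexes of morphisms.

{\em Step 1: the algebra $H$.} For $M\in\Z$, $f:\un\to FM$ and $g:FM\to y$, let $\eta(f,g)\in\Nat(\id,-\ot y)$ be the transformation
\[
x\xrightarrow{\ f\ }FM\ot x\cong x\ot FM\xrightarrow{\ g\ }x\ot y .
\]
The formula for the half-braiding of a tensor product gives
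\begin{equation}\label{product}
\eta(f\ot f',g\ot g')=\eta(f,g)\circ\eta(f',g')\qquad\text{when }g'\text{ has target }\un .
\end{equation}
By Lemma~\ref{induction}(b), the map $h\mapsto\eta(f_G,h)$ embeds $H$ into $\Nat(\id,\id)$. By the universal property of $G$, the image consists of all $\eta(f,g)$ with $M$ neutral and $y=\un$. So $H$ is a unital subalgebra, by \eqref{product}, and $\varepsilon$ is the evaluation at $x=\un$.

A neutral $M$ has trivial double braiding with each $z=V_\nu\ot e_\lambda$. The half-braiding of $M$ with $Fz$ is then inverse to that of $z$ with $FM$, which is natural in $FM$. Consequently,
\begin{equation}\label{scalar}
h\in H\text{ acts on every }Fz\text{ by the scalar }\varepsilon(h).
\end{equation}

{\em Step 2: a free module.} For $z\in S$ and $M\in\Pp_0$, Lemma~\ref{translation}(c) gives
\[
\Hom(L\un,z\ot M)=\Hom(\un,Fz)\ot\Hom(\un,FM)=\Hom(\un,Fz)\ot\Hom(z\ot G,z\ot M).
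\]
By \eqref{blocks}, the morphisms $f\ot f_G$ with $f:\un\to Fz$ therefore induce an isomorphism
\[
L\un\cong\bigoplus_{z\in S}\Hom(\un,Fz)^*\ot z\ot G .
\]
Combining this with Lemma~\ref{induction}(b), properness and \eqref{product}, we see that
\[
\bigoplus_{z\in S}\Hom(\un,Fz)\ot\Hom(Fz,\omega)\ot H\longrightarrow\Nat(\id,-\ot\omega),\qquad f\ot g\ot h\mapsto\eta(f,g)\circ h,
\]
is an isomorphism. So $\Nat(\id,-\ot\omega)$ is a free right $H$-module.

{\em Step 3: an element killed by $\ker\varepsilon$.} Let $\Pi$ be the endofunctor of $\A$ given on compact objects by
\[
\Pi(x)=\Hom(x,\un)^*\ot\un\cong\Hom(\un,x\ot\omega)\ot\un .
\]
The first expression gives a transformation $\id\to\Pi$, and the second gives a transformation $\Pi\to-\ot\omega$. Let $\kappa$ be their composite. Its component at $\un$ is a generator of $\Hom(\un,\omega)=\CC$.
By the Yoneda lemma, a transformation $\id\to\Pi$ is determined by its component at $\un$. Therefore $\kappa\circ h=0$ for all $h\in\ker\varepsilon$.

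Write $\kappa=\sum b_i\circ h_i$ in a homogeneous $H$-basis $(b_i)$. Then $h_i\cdot\ker\varepsilon=0$ for all $i$. As $\kappa$ is non-zero at $\un$, some $h_i$ has $\varepsilon(h_i)\neq0$. By \eqref{scalar} this $h_i$ is invertible on a set of generators of $\A$, so it is an invertible
transformation. Hence $\ker\varepsilon=0$.
\end{proof}

By \eqref{blocks}, the center $\Z$ is thus semisimple, and $S$ is a set of representatives of its simple objects up to shift. In particular, $\Z$ is rigid. The neutral object $e_{2\ell}$ is isomorphic to $\un[-2]$, by Lemma~\ref{translation}(a).

\subsection{The Azumaya property}

\begin{prop}\label{azumaya}
The functor $\Psi:\D=\A\ot_\Z\A^\mop\to\End(\A)$, given by $a\boxtimes b\mapsto a\ot-\ot b$, is an equivalence.
\end{prop}

\begin{proof}
Let $j:\A\to\D$ be the functor $y\mapsto\un\boxtimes y$. As $\A$ is generated by central objects, $\D$ is generated by the objects $j(y)$ with $y$ compact, and also by the objects $a\boxtimes\un$.
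The functor $F$ preserves compact objects, so its right adjoint $I$ preserves colimits. Both $L$ and $I$ are $\Z$-linear, as $\Z$ is rigid. Since $j=F\ot\id$, it has the left adjoint $L\ot\id$ and the right adjoint $I\ot\id$. We prove three claims.

{\em (i) For all $X\in\D$ and $y\in\A$, the map $\Hom(X,jy)\to\Hom(\Psi X,\Psi jy)$ is an isomorphism.} It suffices to take $X=a\boxtimes\un$. Then the source is $\Hom(FLa,y)$, and the map is that of Lemma~\ref{induction}(b).

{\em (ii) The functor $\Psi$ is conservative.} For compact $x$, the semisimplicity of $\Z$ and Lemma~\ref{translation}(d) give
\[
\Hom(\un,Lx)=\Hom(Lx,\un)^*=\Hom(x,\un)^*=\Hom(\un,I(x\ot\omega)).
\]
A $\Z$-linear functor into the rigid category $\Z$ is determined by its composite with $\Hom(\un,-)$ \cite[Ch.~1, \S9]{GR}. So $L\cong I(-\ot\omega)$ as $\Z$-linear functors. The functor $I\ot\id$ is conservative, because the image of $j$ generates $\D$.
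As $\omega$ is invertible, $L\ot\id$ is conservative too. If $\Psi X=0$, then $(L\ot\id)X=0$ by (i), and so $X=0$.

{\em (iii) Every compact object of $\End(\A)$ is isomorphic to $\Psi X$ for a compact $X$.} By (i), $\Psi$ is fully faithful on $\D^c$, so $\Psi(\D^c)$ is a thick subcategory. By Lemma~\ref{induction}(a), $FL$ lies in the image of $\Psi$. For compact $x$,
\[
FLx=\bigoplus_{z\in S}\Hom(x,Fz)^*\ot Fz ,
\]
so $\Pi$ is a retract of $FL$. Since $\Psi$ is monoidal, for compact $a$ and $b$ the functor
\[
a\ot\Pi(b\ot-)\cong\Hom(\omega^\vee\ot b^\vee,-)\ot a
\]
is a retract of some $\Psi X$. These functors are compact generators of $\End(\A)=\A^\vee\ot\A$. Writing $X$ as a filtered colimit of compact objects, we may therefore take $X$ compact. This proves (iii).

Let $\D'\subset\D$ be generated by the compact objects whose image is compact. By (i) and (iii), $\Psi$ restricts to an equivalence $\D'\simeq\End(\A)$. Given $y\in\A$, choose $X\in\D'$ with $\Psi X\cong\Psi jy$.
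By (i) this isomorphism lifts to a morphism $X\to jy$, which is invertible by (ii). So $\D'$ contains the generators of $\D$, and $\D'=\D$.
\end{proof}

\subsection{Proof of Proposition~\ref{line}}\label{ss:end}

Put $\A_\ell=\A_\Lambda$. We first identify $\Pp_\Lambda$. Over $\Lambda$ the shift by two is trivial, so $e_{2\ell}\cong\un$. Thus $\Pp_\Lambda$ is graded by $\Gamma=\ZZ/2\ell$, and its components are copies of $D(\Lambda)$ generated by the invertible objects $e_\lambda$,
which form a group isomorphic to $\Gamma$. A braided category of this kind is classified by a pointed map $K(\Gamma,2)\to B^4GL_1(\Lambda)$. We have $\pi_0GL_1(\Lambda)=\CC^\times$, and the higher homotopy groups of $GL_1(\Lambda)$ are rational vector spaces. Since $\Gamma$ is finite,
the homotopy classes of such maps form the group $H^4(K(\Gamma,2);\CC^\times)$ of quadratic forms on $\Gamma$, and the form is the self-braiding. The self-braiding of $e_\lambda$ is $q^{-\lambda^2/2}$. Hence $\Pp_\Lambda\simeq(P_\ell)_\Lambda$, compatibly with the objects $e_\lambda$, and
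$\Z_\Lambda\simeq(C_\ell)_\Lambda$ as braided categories.

By Proposition~\ref{azumaya}, $\A_\ell\ot_{(C_\ell)_\Lambda}\A_\ell^\mop\simeq\End(\A_\ell)$. The right side is Morita trivial, because $\A_\ell$ is dualizable and has $D(\Lambda)$ as a retract by Lemma~\ref{connected}. So $\A_\ell$ is a trivialization by
Lemma~\ref{oneside}. It is special by Lemmas~\ref{connected} and~\ref{translation}(b).

Finally, \eqref{euler} gives the relation $[V]=[e_1]+[e_{-1}]$ in $K_0(\A_\ell^c)$. If $y=V_\nu\ot e_\lambda$ is in the support, applying $s_y$ yields
\[
q^{\nu+1}+q^{-\nu-1}=q^\lambda+q^{-\lambda}.
\]
So $\lambda\equiv\pm(\nu+1)$ modulo $2\ell$, and then $\lambda^2\equiv(\nu+1)^2=\nu(\nu+2)+1$ modulo $4\ell$. Therefore $t(y)=e^{-2\pi i/4\ell}$. \qed

\section{Invertible tensor categories and the third stable stem}

\subsection{The construction}

We write $[C]$ for the class of $C$ in the Witt group, which we write additively. We use the following facts from \cite[\S\S5--6]{DMNO}.
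\begin{itemize}
\item $[C]=0$ if and only if $C$ is the center of a fusion category.
\item The class of a pointed category is unchanged when one passes from its metric group to $N^\perp/N$, for an isotropic subgroup $N$. The pointed modular categories on $\ZZ/2$ have order eight, and those on $\ZZ/3$ have order four.
\item The class $[C(\mathfrak{so}_n,1)]$ is additive in $n$, and the conformal embedding of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ in $\mathfrak{so}_9$ gives $2[C(\mathfrak{sl}_2,6)]=[C(\mathfrak{so}_9,1)]$.
\end{itemize}
Here $C(\mathfrak{so}_2,1)$ is the pointed category on $\ZZ/4$ with twists $e^{2\pi i\lambda^2/8}$. The category $C(\mathfrak{so}_5,1)$ is an Ising category with $t(\sigma)=e^{2\pi i\cdot5/16}$.

\begin{thm}\label{main}
There is a rigid, smooth and proper tensor category $\A$ over $\Lambda=\CC[u^{\pm1}]$ which is invertible in $\Tens_\Lambda$ and whose character $\chi_\A:\pi_3^s\to\CC^\times$ is injective. Consequently, the homomorphism
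\[
\Pic(\Tens_\Lambda)\longrightarrow\Hom(\pi_3^s,\CC^\times)\cong\ZZ/24
\]
is surjective.
\end{thm}

\begin{proof}
{\em An invariant of order three.} The category $C(\mathfrak{sl}_2,1)$ is pointed on $\ZZ/2$, with twist $i$. The category $P_3$ is the product of another copy of it, generated by $e_3$, and of a pointed category on $\ZZ/3$.
So $4[C_3]=0$. Choose a fusion category $Y$ whose center is the reverse of $C=C_3^{\boxtimes4}$, and put
\[
\A'=\A_3^{\ot4}\ot_{C_\Lambda}Y_\Lambda .
\]
By Proposition~\ref{line}, the objects in the support of $\A_3^{\ot4}$ have twist $e^{-2\pi i\cdot4/12}$. By Proposition~\ref{sandwich}, $\A'$ is invertible and
\[
\theta(\A')=e^{2\pi i/3}.
\]

{\em An invariant of order eight.} The category $P_8$ is pointed on $\ZZ/16$, with twists $e^{-2\pi i\lambda^2/32}$. The subgroup $\{0,8\}$ is isotropic, and reduction by it gives $[P_8]=-[C(\mathfrak{so}_2,1)]$. Hence
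\[
2[C_8]=[C(\mathfrak{so}_9,1)]-2[C(\mathfrak{so}_2,1)]=[C(\mathfrak{so}_5,1)].
\]
Let $J=C(\mathfrak{so}_5,1)^\rev$, and let $\X$ be its trivialization from Lemma~\ref{ising}. The relation $[\psi]=-[\un]$ holds in $K_0(\X^c)$, while $s_\un(\psi)=s_\psi(\psi)=1$. So the support of $\X$ is contained in $\{\sigma\}$, and
$t(\sigma)=e^{-2\pi i\cdot5/16}$ in $J$. The category $C'=C_8\boxtimes C_8\boxtimes J$ is Witt trivial. Choose a fusion category $Y'$ whose center is its reverse, and put
\[
\A''=(\A_8\ot\A_8\ot\X)\ot_{C'_\Lambda}Y'_\Lambda .
\]
By Propositions~\ref{line} and~\ref{sandwich}, $\A''$ is invertible and
\[
\theta(\A'')=e^{2\pi i\left(\frac1{32}+\frac1{32}+\frac5{16}\right)}=e^{2\pi i\cdot3/8}.
\]

The tensor category $\A=\A'\ot\A''$ is invertible, rigid, smooth and proper, and $\theta(\A)$ has order 24. By Lemma~\ref{universal}, the image of $\chi_\A$ contains an element of order 24. Since $\pi_3^s\cong\ZZ/24$, the character $\chi_\A$ is injective,
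and it generates the group of all characters.
\end{proof}

The proof also shows that the element $\alpha$ of Lemma~\ref{universal} generates $\pi_3^s$. So the rotation invariant and the character carry the same information.

\subsection{Consequences}

An invertible object is fully dualizable. The cobordism hypothesis \cite{Lur}, applied to the tensor powers of $\A$, gives the following.

\begin{cor}
Every character of the bordism group of framed 3-manifolds is the partition function of a fully extended field theory with values in $\Tens_\Lambda$, which assigns a rigid, smooth and proper tensor category to the point.
\end{cor}

The next consequence says that $\A$ continues the sequence which begins with the odd line and the Clifford algebra.

\begin{cor}
For $\A$ as in Theorem~\ref{main}, the trace $\Tr(\A)$ is a non-trivial invertible $\Lambda$-linear category, and the Hochschild homology of $\Tr(\A)$ is the odd line $\Lambda[1]$.
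\end{cor}

\begin{proof}
On invertible objects, taking the dimension is multiplication by the Hopf element $\eta\in\pi_1^s$. So the two objects in question represent $\eta\cdot[\A]\in\pi_1\mathrm{pic}$ and $\eta^2\cdot[\A]\in\pi_2\mathrm{pic}$. Both are non-zero,
because $\eta^3\neq0$ in $\pi_3^s$ and $\chi_\A$ is injective.
\end{proof}

Finally, we explain why such objects cannot be found among semisimple categories.

\begin{cor}
If $\A$ is a rigid invertible object of $\Tens_\Lambda$ with $\chi_\A\neq1$, then $HH_*(\A)=0$. In particular, no such object is Morita equivalent to the base change of a fusion category or of a fusion supercategory.
\end{cor}

\begin{proof}
We have $\theta(\A)\neq1$, while $\theta_\A$ is the identity on $\tr(\un)$. So $\tr(\un)=0$, and $HH_*(\A)=\End(\tr\un)=0$. The base change of a fusion category or supercategory is rigid and has non-zero Hochschild homology.
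So if it is invertible, its character is trivial. The character is a Morita invariant.
\end{proof}

\begin{rem}
The categories $\A'$ and $\A''$ are thus non-zero smooth and proper $\ZZ/2$-graded dg categories with vanishing Hochschild homology, although $\A_\ell$ has a $\ZZ$-graded form. Periodicity was used to remove the shift in $e_{2\ell}\cong\un[-2]$, and to place the odd line in Lemma~\ref{ising}.
We do not know whether the 24th tensor power of the category of Theorem~\ref{main} is Morita trivial.
\end{rem}

\end{document}
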